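\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\thispagestyle{empty}
{\hfill Claude. Autonomous unpublished manuscript}

\vspace*{2cm}
\begin{center}
{\Large \bf Infrared integration without power corrections\\[2mm]
for the $\tau$ lepton width}
\end{center}
\vskip 1.2cm
\centerline{\bf Abstract}

\noindent
Integrals of a running coupling over the infrared region generally contain
renormalons and power corrections even if the coupling has no Landau pole.
We determine all the values that these terms can take as the renormalization
scheme is varied. In particular, for every finite order $N$ we construct
schemes, agreeing with $\overline{\rm MS}$ in all known loops, in which they
vanish for all integer moments of the first $N$ powers of the coupling.
The $\tau$ lepton width calculated from a spectral density of order $N$ is
then determined by a convergent power series. We find the sharp large-$N$
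behavior of the best radius of such schemes and show that no single scheme
works to all orders.

\newpage
Krasnikov and Pivovarov \cite{kp,kp0} proposed to define integrals of the QCD
running coupling over small momenta by passing to a renormalization scheme
that has no Landau pole. The underlying difficulty is usually discussed under
the name of infrared renormalons \cite{beneke}. They concluded that such
integrals, the $\tau$ lepton width among them, need no explicit
nonperturbative terms, and that their ambiguity is the ordinary scheme
dependence of perturbation theory (PT). However, removing the pole does not by
itself make an integral perturbative. In general its expansion still diverges
factorially, and its value differs from the Borel sum by a power of
$\Lambda^2/s$ \cite{gr1,du}. For the $\tau$ width the first such term is
$\Lambda^2/m_\tau^2$, which has no counterpart in the operator product
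expansion of massless QCD.

In this note we find exactly which renormalons and power terms can be produced
by the choice of scheme. At any finite order they obey an exponential bound in
the number of the moment and no other constraint. In particular they can all
be made to vanish together. The ambiguity of the infrared integral is then
ordinary scheme dependence in the strict sense: the results in two such
schemes differ by a convergent series that starts at the first uncalculated
order.

Some special cancellations have been noticed before. The renormalon can
disappear for particular $\beta$ functions while the power term survives
\cite{kp0,du}. Both disappear for one specially chosen integrand in a model of
ref.~\cite{kp0}. Analytic perturbation theory \cite{apt} retains the power
terms. The closest result is due to Grunberg \cite{gr2}: if the perturbative
spacelike coupling obeys a dispersion relation, the integer moments of the
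associated timelike coupling have no power corrections. Spacelike couplings of
this kind were found for three flavors, largely by numerical means, and applied
to $\tau$ decay in refs.~\cite{ckv}. That mechanism covers the first power of
the timelike coupling. The approach of ref.~\cite{kp} integrates a polynomial
in one coupling, and the conditions on its higher powers form an infinite
nonlinear system. This is the system solved below.

We begin with the class of schemes. Let $a=9\alpha_s/4\pi$ and
$s\,da/ds=\beta(a)=-a^2(1+ca+\ldots)$ with $c=64/81$. The solution of the
renormalization group (RG) equation is
\begin{equation}
u\equiv\ln(s/\Lambda^2)=\Phi(a)=\frac1a+c\ln a+\varphi(a),
\qquad \varphi(0)=0 .
\label{phi}
\end{equation}
We call a scheme {\it regular} if $\beta$ is real analytic on $[0,a_*)$ and
negative on $(0,a_*)$ for some $a_*\le\infty$, if $\Phi\to-\infty$ as
$a\to a_*$, and if all the integrals
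\[
\nu_k=\int_0^{\Lambda^2}\frac{ds}{\Lambda^2}\,a^k(s)
\]
are finite. Its {\it radius} $r$ is the radius of the largest disc centered at
the origin in which $\varphi$ is holomorphic and $|\varphi|\le1$. The $\kappa$
scheme of refs.~\cite{kp,kp0},
\begin{equation}
\frac1{\beta_\kappa(a)}=\frac1{\beta_{\overline{\rm MS}}(a)}-\kappa a^n,
\qquad \kappa>0,\quad n=0,1,\ldots,
\label{kappa}
\end{equation}
is regular. Here $\beta_{\overline{\rm MS}}$ is the polynomial $\beta$ function
at two to five loops \cite{five}, which is negative for $a>0$.

The quantities of interest are the moments
\[
M_{pk}=p\int_0^s\frac{ds'}{s'}\Big(\frac{s'}{s}\Big)^p a^k(s')
=a^k+e^{-p\Phi(a)}\int_a^{a_*}e^{p\Phi(x)}\,d(x^k),
\]
where $p,k$ are positive integers and $a=a(s)$. Let $\gamma$ be a path that
leaves $x=0$ along the negative axis, goes over an upper semicircle of radius
less than $r$, and then follows the positive axis to $a_*$. Define
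\begin{equation}
C_{pk}=\int_\gamma e^{p\Phi}\,d(x^k),\qquad
B_{pk}(a)=a^k-e^{-p\Phi(a)}\int_0^a e^{p\Phi}\,d(x^k),
\label{C}
\end{equation}
with the second integral also starting along the negative axis. Then
\begin{equation}
M_{pk}=B_{pk}(a)+C_{pk}\,(\Lambda^2/s)^p .
\label{split}
\end{equation}
This is the decomposition of refs.~\cite{gr1,du} into a Borel sum and a complex
power correction. The imaginary part of $C_{pk}$ measures the renormalon, and
the real part gives the power term relative to the principal value. We need
the following criterion.

\medskip\noindent
(I) {\it $M_{pk}$ is the sum of a convergent power series at small $a$ if and
only if $C_{pk}=0$. In that case the series converges for $|a|<r$, and there}
\begin{equation}
|M_{pk}|\le 6k\,e^{2p}|a|^k .
\label{bound}
\end{equation}

Indeed, for $a$ in the upper half of the disc, integrate in $B_{pk}$ from $0$
to $-|a|$ and then along the circle to $a$. On this path $|x|\le|a|$ and
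${\rm Re}(1/x)\le{\rm Re}(1/a)$, so $|e^{p\Phi(x)-p\Phi(a)}|\le e^{2p}$. The
variation of $x^k$ is at most $(1+\pi k)|a|^k$. Hence $B_{pk}$ obeys the bound
(\ref{bound}). It is real for $a<0$. If $C_{pk}=0$ it equals $M_{pk}$ and is
real for $a>0$ as well. By reflection it is then holomorphic in the punctured
disc, and the bound removes the singularity at the origin. Conversely, if
$M_{pk}$ is holomorphic at the origin, let $a\to-0$ in
$C_{pk}=e^{p\Phi}(M_{pk}-B_{pk})$ to get $C_{pk}=0$.

We call a regular scheme {\it power-free of order $N$} if $C_{pk}=0$ for all
$p\ge1$ and all $k\le N$. Since $M_{pk}$ is real analytic on $(0,a_*)$, the PT
coefficients in such a scheme determine it at every energy by analytic
continuation. The main result is the following.

\medskip\noindent
(II) {\it Fix $N\ge1$. Complex numbers $T_{pk}$, with $p\ge1$ and
$1\le k\le N$, are the constants $C_{pk}$ of a regular scheme if and only if
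\begin{equation}
|T_{pk}|\le AR^p
\label{growth}
\end{equation}
for some $A$ and $R$. Moreover, given any regular scheme $a$, an integer
$m\ge3$ and $0<\varepsilon\le1/2$, the coupling of the required scheme can be
chosen as $b=g(a)$, where $g$ is real analytic on $[0,\infty)$ and
\begin{equation}
g(a)=a+O(a^m),\qquad |g'(a)-1|\le\varepsilon\quad(a\ge0).
\label{close}
\end{equation}
In particular, every regular scheme can be approximated in this way by
power-free schemes of any order.}

\medskip
The necessity of (\ref{growth}) is seen from eq.~(\ref{C}) with
$R=\max_\gamma|e^\Phi|$. For the converse, note first that any $g$ with the
properties (\ref{close}) defines a regular scheme through
$\beta_b(g(a))=g'(a)\beta(a)$. It has the same $\Lambda$, and
$\beta_b(a)-\beta(a)=O(a^{m+1})$. Changing the variable and integrating by
parts, we find that its constants are
\begin{equation}
C^{(b)}_{pk}=-p\int_\gamma e^{p\Phi(a)}g^k(a)\,d\Phi(a),
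\label{Cb}
\end{equation}
where the semicircle of $\gamma$ is taken small enough.

We shall give $g$ a small discontinuity along a complex arc on which $|s|$ is
large and constant while $s$ winds $2N$ times around the origin. The
contributions of the arc to (\ref{Cb}) are Fourier coefficients, so all $p$ can
be treated at once. The coupling takes different values on different windings,
and this allows one to separate its $N$ powers. Producing prescribed Stokes
constants from a small jump is a classical device in the theory of
differential equations \cite{sibuya}. Here all the constants have to come from
powers of a single function.

Fix $r_0<\min(r,1/2)$ and let $\gamma_0$ be the path $\gamma$ with a semicircle
of radius $r_0$. The letter $K$ will denote constants, not always the same,
that depend only on the initial scheme and on $m$. Take $X\ge\max(K,600N)$.
In the disc $|u-X|\le X/10$, eq.~(\ref{phi}) has a holomorphic solution with
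$a(u)=(1+o(1))/u$ and $a'(u)=-(1+o(1))/u^2$ as $X\to\infty$. So
$|X^2a'(u)+1|\le1/2$ there, and the function $z(t)=a(X-it)$ satisfies
\begin{equation}
\left|\frac{X^2\,(z(t)-z(t'))}{i\,(t-t')}-1\right|\le\frac12 ,
\qquad |t|,|t'|\le X/10 .
\label{chord}
\end{equation}
Let $\Gamma$ be the arc $z(t)$, $4\pi\le t\le4\pi(N+1)$, oriented by increasing
$t$. On it $t+1\le X/20$. By (\ref{chord}) the arc is simple and
${\rm Im}\,z(t)\ge t/(2X^2)$. Also $1/(2X)\le|z(t)|\le2/X<r_0/2$. We divide
$\Gamma$ into the pieces $z_j(\theta)=z(\theta+4\pi j)$, with
$0\le\theta\le4\pi$ and $j=1,\ldots,N$.

The unknowns are complex functions $h_j(\theta)$ that vanish at $\theta=0$ and
$\theta=4\pi$. We use the norm
\[
\|f\|=\sup|f|+\sup\frac{|f(\theta)-f(\theta')|}{|\theta-\theta'|^{1/2}},
\qquad \|h\|=\max_j\|h_j\| .
\]
It is complete and satisfies $\|f_1f_2\|\le\|f_1\|\,\|f_2\|$. Put
$h(\theta+4\pi j)=h_j(\theta)$ and $\omega(a)=a^m/(1+a)^m$, and define
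\begin{equation}
\begin{gathered}
g(a)=a+\delta(a),\qquad
\delta(a)=\omega(a)\Big[F(a)+\overline{F(\bar a)}\Big],\\
F(a)=\frac1{2\pi i}\int_{4\pi}^{4\pi(N+1)}
\frac{h(t)}{\omega(z(t))}\,\frac{z'(t)\,dt}{z(t)-a}.
\end{gathered}
\label{g}
\end{equation}
The function $\delta$ is real analytic on $[0,\infty)$, is $O(a^m)$ at the
origin, and is real-linear in $h$.

We use the Plemelj--Privalov theorem \cite{musk} in the following form. If a
density on a smooth arc is H\"older continuous with exponent $1/2$ and vanishes
at the ends, its Cauchy integral is continuous up to both sides of the arc, and
the left boundary value minus the right one equals the density. For a straight
segment, the H\"older seminorm of the boundary values is at most an absolute
constant times that of the density. Thus the left and right values
$\delta_{j\pm}(\theta)$ of $\delta$ at $z_j(\theta)$ satisfy
$\delta_{j+}-\delta_{j-}=h_j$. Furthermore,
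\begin{equation}
\|\delta_{j\pm}\|\le X^K\|h\|,\qquad
|\delta|+|\delta'|\le X^K\|h\|\quad\mbox{on }\gamma_0\cup[0,\infty).
\label{lin}
\end{equation}
For the first bound, write
\[
\frac{z'(t)}{z(t)-z(t')}=\frac1{t-t'}
+\frac{\partial}{\partial t}\ln\frac{X^2(z(t)-z(t'))}{i(t-t')} .
\]
The first kernel is that of a segment of length less than $X$. The logarithm
is holomorphic and bounded by (\ref{chord}), so the second kernel and its
first derivatives are bounded on the range of integration. The factor
$1/\omega$ costs at most $KX^m$. The reflected term in (\ref{g}) and the second
bound in (\ref{lin}) involve only points at a distance of at least $X^{-2}$
from the arc of integration, and are estimated directly.

Now deform $\gamma$ in eq.~(\ref{Cb}) to $\gamma_0$. The difference
$\gamma-\gamma_0$ encircles $\Gamma$ counterclockwise, and $\Phi=X-it$ on
$\Gamma$. With $g_{j\pm}=z_j+\delta_{j\pm}$ we obtain
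\begin{equation}
C^{(b)}_{pk}=D_{pk}-ip\,e^{pX}\int_0^{4\pi}e^{-ip\theta}
\sum_{j=1}^N\big(g_{j+}^k-g_{j-}^k\big)\,d\theta,
\label{deform}
\end{equation}
where $D_{pk}=-p\int_{\gamma_0}e^{p\Phi}g^k\,d\Phi$ also depends on $h$.
The function $\chi(\theta)=\sin^2(\theta/4)$ satisfies
$\chi(\theta)+\chi(\theta+2\pi)=1$. Therefore
$\int_0^{4\pi}\chi\,e^{i(q-p)\theta}d\theta$ equals $2\pi$ for $q=p$ and
vanishes for all other integers $q$. It follows that $C^{(b)}_{pk}=T_{pk}$ for
all $p$ and all $k\le N$ provided that
\begin{equation}
\sum_{j=1}^N\big(g_{j+}^k-g_{j-}^k\big)=\chi H_k,\qquad
H_k=\sum_{q=1}^\infty\frac{D_{qk}-T_{qk}}{2\pi i\,q}\,e^{-qX+iq\theta}
\label{system}
\end{equation}
for $k=1,\ldots,N$.

To solve this system, introduce at each $\theta$ the Lagrange polynomials
\[
L_l(y)=\prod_{j\ne l}\frac{y-z_j}{z_l-z_j}=\sum_{k=1}^N kL_{lk}\,y^{k-1}.
\]
They form a basis, so the matrix $L_{lk}$ is invertible. Multiplying
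(\ref{system}) by it turns the left-hand side into
$\sum_j\int_{g_{j-}}^{g_{j+}}L_l(y)\,dy$. Hence (\ref{system}) is equivalent to
\begin{equation}
h_l=\chi\sum_{k=1}^NL_{lk}H_k-V_l,
\label{fixed}
\end{equation}
\[
V_l=\sum_{j=1}^Nh_j\int_0^1
\big[L_l(z_j+\delta_{j-}+vh_j)-L_l(z_j)\big]\,dv .
\]
The right-hand side of (\ref{fixed}) vanishes at $\theta=0,4\pi$. We show that
it is a contraction, keeping track of the dependence on $N$ for later use.

For complex $\theta$ within distance $1$ of $[0,4\pi]$, eq.~(\ref{chord}) gives
\[
2\pi|j-l|\le X^2|z_j-z_l|\le6\pi|j-l| .
\]
Using $(l-1)!\,(N-l)!\ge2^{1-N}(N-1)!$ and $(N-1)!\ge(N/e)^{N-1}$, we get
$\prod_{j\ne l}|z_l-z_j|\ge(N/X^2)^{N-1}$. Consequently
$\sum_k|L_{lk}|\le(2X^2/N)^{N-1}$, and $|L_l(z_j+y)|\le(6\pi)^N$ for
$|y|\le X^{-2}$. Cauchy's estimates in $\theta$ give
\begin{equation}
\sum_k\|L_{lk}\|\le K(2X^2/N)^N .
\label{lag}
\end{equation}
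Applied in both $\theta$ and $y$, they show that the coefficient of $y^q$ in
$L_l(z_j+y)$ has norm at most $K^NX^{2q}$.

Consider a ball $\|h\|\le\eta$ so small that, by (\ref{lin}),
$\|\delta_{j-}\|+\|h\|\le1/(2X^2)$ and $|\delta|\le1$ on $\gamma_0$. Summing
the series in $y$ shows that $V_l$ has Lipschitz constant at most $K^NX^K\eta$
on this ball. It vanishes at $h=0$. For the other term, increase $R$ so that
$R\ge1$ and $R\ge\max_{\gamma_0}|e^\Phi|$, and put
\[
\mu_N=\int_{\gamma_0}|e^\Phi|\,(1+|a|)^N|d\Phi|\le K^N(1+\nu_N).
\]
Then $|D_{qk}|\le qR^q\mu_N$, and the Lipschitz constant of $D_{qk}$ is at most
$qR^q\mu_NNX^K$. Also $\|e^{iq\theta}\|\le Kq$. So, for $e^X\ge2R$, the first
term on the right of (\ref{fixed}) has norm at most $K_1E$ and Lipschitz
constant at most $X^KE$, where $K_1$ is a constant of the same kind as $K$ and
\[
E=(2X^2/N)^N(\mu_N+A)\,R\,e^{-X}.
\]
Choose $\eta=2K_1E$ and require, with $K$ large enough,
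\begin{equation}
K^NX^K\,(X^2/N)^N\,(1+\nu_N+A)\,R\,e^{-X}\le\varepsilon .
\label{cond}
\end{equation}
This implies the smallness conditions used above, makes the total Lipschitz
constant at most $1/2$, and gives $|\delta'|\le\varepsilon$ on $[0,\infty)$.
The image of $h=0$ has norm at most $\eta/2$. Hence the right-hand side of
(\ref{fixed}) is a contraction of the ball into itself and has a fixed point.
At fixed $N$, condition (\ref{cond}) holds for all large $X$. This proves (II).
The scheme itself is obtained by iterating (\ref{fixed}) from $h=0$.

The singularities of $g$ lie at $|a|\approx1/X$, and $X$ grows with $N$. This
loss of radius is unavoidable, and the construction is asymptotically the best
possible. Suppose that
\[
\ln\nu_N=(\sigma+o(1))\,N\ln N .
\]
We have $\sigma\ge0$ because $\nu_N\ge a^N(\Lambda^2)$. A scheme with an
infrared fixed point has $\sigma=0$. In the $\kappa$ scheme $a$ grows as
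$|u|^{1/(n+1)}$ for $u\to-\infty$, so $\sigma=1/(n+1)$ by Stirling's formula.

\medskip\noindent
(III) {\it In every regular scheme ${\rm Re}\,C_{1N}>0$ for all large $N$, so
no scheme is power-free to all orders. Fix a regular scheme $a$ with exponent
$\sigma$, and fix $m$ and $\varepsilon$ as in} (II). {\it Let $r_N$ be the
supremum of the radii of power-free schemes of order $N$ with $b=a+O(a^m)$ and
$|b(s)/a(s)-1|\le\varepsilon$ for all $s>0$. Then}
\begin{equation}
r_N=\frac{1+o(1)}{(1+\sigma)\,N\ln N},\qquad N\to\infty .
\label{radius}
\end{equation}

To see this, take any regular scheme $b$ and use in eq.~(\ref{C}) a semicircle
of radius $x\le1/4$, smaller than the radius of the scheme. The segment of the
negative axis and the semicircle contribute at most $(1+\pi N)e^{1+1/x}x^N$ in
modulus. The rest of the path contributes
\[
\int_{-\infty}^{\Phi_b(x)}e^u\,b^N\,du-e^{\Phi_b(x)}x^N .
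\]
Since $\Phi_b(x)\ge1/x+c\ln x-1>0$, we find
\begin{equation}
{\rm Re}\,C^{(b)}_{1N}\ge\nu^{(b)}_N-(2+\pi N)\,e^{1+1/x}x^N .
\label{lower}
\end{equation}
Fixing $x<b(\Lambda^2)$ gives the first assertion.

Now let $0<\lambda<1/2$. For the schemes that enter $r_N$ we have
$\nu_N^{(b)}\ge2^{-N}\nu_N$. Suppose that one of them has a radius larger than
$x=1/[(1+\sigma-\lambda)N\ln N]$. The last term of (\ref{lower}) is then
$\exp[(\sigma-\lambda+o(1))N\ln N]$, which is smaller than the first for large
$N$. This contradicts $C^{(b)}_{1N}=0$ and gives the upper bound on $r_N$.

For the lower bound, apply the construction with $A=0$ and
$X=(1+\sigma+\lambda)N\ln N$. The left-hand side of (\ref{cond}) equals
$\exp[-(\lambda+o(1))N\ln N]$. So (\ref{cond}) holds for large $N$, and $\|h\|$
decreases faster than any power of $X$. Since $N=o(X)$, we have
$|z(t)|=(1+o(1))/X$ on $\Gamma$. By eq.~(\ref{g}), $\delta(a)/a^3\to0$
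uniformly in the disc $|a|\le(1-\lambda)/X$. Thus $g$ has a holomorphic inverse
in $|b|<(1-2\lambda)/X$, and there
\[
\varphi_b(b)=\frac1a-\frac1b+c\ln\frac ab+\varphi(a)=o(1).
\]
Hence $r_N\ge(1-2\lambda)/X$ for large $N$. Letting $\lambda\to0$ proves
(\ref{radius}). Note that the upper bound used only the condition
${\rm Re}\,C^{(b)}_{1N}=0$. Removing the whole infinite set of constants
therefore costs asymptotically no more radius than removing this one.

We turn to the $\tau$ lepton width. In the massless limit, without electroweak
factors, it is given by \cite{bnp}
\[
R_\tau=3\Big(1+\frac49\Delta_\tau\Big),\qquad
\Delta_\tau=\int_0^1 2(1-x)^2(1+2x)\,\rho(xm_\tau^2)\,dx .
\]
At order $N$ the spectral density is $\rho=\sum_{k=1}^N\rho_kb^k$, so that
\begin{equation}
\Delta_\tau=\sum_{k=1}^N\rho_k\,(2M_{1k}-2M_{3k}+M_{4k}),
\qquad s=m_\tau^2 .
\label{tau}
\end{equation}
In the $\kappa$ scheme the coefficient of $\Lambda^2/m_\tau^2$ is
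$2\int_\gamma e^\Phi d\rho$. Its real part is analytic in $\kappa>0$. It is
unbounded as $\kappa\to0$, because $\Phi_{\overline{\rm MS}}$ has a finite
limit at $a=\infty$ while $\rho$ tends to a nonconstant polynomial. So the
width calculated in ref.~\cite{kp} contains a term of dimension two, except
possibly at isolated values of $\kappa$.

Now apply (II) with $T_{pk}=0$ to the $\kappa$ scheme. The choice $N=4$, $n=3$,
$m=6$ preserves the five known coefficients of the $\overline{\rm MS}$ $\beta$
function \cite{five} and the four known coefficients of the spectral density
\cite{four}. The same argument works at any higher order. By (I), the integral
(\ref{tau}) is holomorphic in $b=b(m_\tau^2)$ for $|b|<r$, where $r$ is the
radius of the new scheme. The moments satisfy the RG equation
$M_{pk}+\beta_bM_{pk}'/p=b^k$, which has a unique formal power series solution.
Therefore the Taylor polynomial of $\Delta_\tau$ of degree $N$ is the usual
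fixed-order result $\Delta_\tau^{(N)}$. From (\ref{bound}) and Cauchy's
estimates we obtain, for $0<b<r$,
\begin{equation}
\big|\Delta_\tau-\Delta_\tau^{(N)}\big|\le
30\,e^8\Big(\sum_{k=1}^Nk|\rho_k|r^k\Big)\frac{(b/r)^{N+1}}{1-b/r}.
\label{error}
\end{equation}
The numerical constant is crude, but the bound holds for every power-free
scheme of order $N$ and contains no information about the strong coupling
region. No such bound is possible for general regular schemes. For example, at
a fixed large mass and $\kappa\to0$ in the $\kappa$ scheme, the right-hand side
stays bounded while the integral diverges.

Any two couplings of the form (\ref{phi}) are analytic functions of each other
near zero. This follows from the implicit function theorem applied to
$v=1/b-1/a$, which satisfies
\[
v-c\ln(1+av)+\varphi_b\Big(\frac a{1+av}\Big)-\varphi(a)=0 .
\]
The fixed-order results agree through order $N$ by RG invariance. Hence the
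widths in two power-free schemes of order $N$ differ by a convergent series in
the $\overline{\rm MS}$ coupling that starts at order $N+1$, as announced. The
schemes do not depend on the $\rho_k$ or on the energy, and the same
conclusions hold for finite energy sum rules with any polynomial weight.

If only the term of dimension two is to be removed, and only the two universal
coefficients of the $\beta$ function are prescribed, there is a solution in
closed form. It has the structure of Rodrigues' formula for orthogonal
polynomials. Put $\xi=2N+c$ and
\[
G_j(b)=\Big(-\frac d{db}\Big)^j\big[b^\xi e^{1/b-\kappa b}\big]
=b^{\xi-2j}e^{1/b-\kappa b}P_j(b),
\]
\[
P_0=1,\qquad P_{j+1}=\big[1-(\xi-2j)b+\kappa b^2\big]P_j-b^2P_j' .
\]
Define the scheme by
\begin{equation}
\frac s{\Lambda^2}=G_N(b),\qquad
\beta_b(b)=-b^2\,\frac{P_N(b)}{P_{N+1}(b)} .
\label{rod}
\end{equation}
It has the form (\ref{phi}) because $P_N(0)=1$. It is regular if
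$2\sqrt\kappa\ge(\sqrt\xi+\sqrt{N+1})^2$. Since $G_N$ decreases exponentially
at large $b$, we only have to check that $G_j(b)>0$ for $b>0$ and $j\le N+1$.
With $Y=1/b+\kappa b\ge2\sqrt\kappa$, Taylor's formula gives
\[
\sum_j\frac{(bt)^j}{j!}\,\frac{G_j(b)}{G_0(b)}
=(1-t)^\xi e^{Yt}\,\exp\frac{t^2}{b(1-t)} .
\]
The last factor has nonnegative coefficients. Write
$(1-t)^\xi e^{Yt}=\sum_j e_jt^j/j!$. Then $e_0=1$ and
$e_{j+1}=(Y-\xi+j)e_j-jYe_{j-1}$. By induction on $j=0,\ldots,N$,
\[
\frac{e_{j+1}}{e_j}\ge Y-\xi+j-\sqrt{jY}
\ge Y-\xi+(j+1)-\sqrt{(j+1)Y}\ge\sqrt{(j+1)Y}.
\]
The second step uses $Y\ge4(N+1)$, and the third uses
$(\sqrt Y-\sqrt{j+1})^2\ge\xi$. This proves positivity. For any polynomial
$\rho$ of degree at most $N$, repeated integration by parts now yields
\begin{equation}
\frac1s\int_0^s\rho(b(s'))\,ds'
=\sum_{j=0}^N b^{2j}\,\frac{P_{N-j}(b)}{P_N(b)}\,\frac{d^j\rho}{db^j}.
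\label{closed}
\end{equation}
For instance, at $N=1$,
\[
M_{11}=b+\frac{b^2}{1-(2+c)b+\kappa b^2}=b+b^2+(2+c)b^3+\ldots,
\]
in agreement with the known expansion \cite{kp0}. The right-hand side of
(\ref{closed}) is rational and regular at $b=0$. By (I), $C_{1k}=0$ for
$k\le N$, and the power terms of the width in the scheme (\ref{rod}) start at
$\Lambda^6/m_\tau^6$.

Note that these results concern the terms generated by integrating a spectral
density of finite order. They do not remove the physical condensates or the
renormalons of the full series for $\rho$. The construction also does not
ensure that $b(m_\tau^2)<r$ at the physical mass. When this inequality fails,
the width is still the analytic continuation of the convergent series, but
(\ref{error}) does not apply. Finally, for $m>N$ the coefficients $\rho_k$ are
unchanged by the passage from $a$ to $b$, and (\ref{close}) shows that
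$\Delta_\tau$ changes only by $O(\varepsilon)$. So every value of the width
obtained in a $\kappa$ scheme is approximated arbitrarily well by power-free
schemes. The numerical spread found in ref.~\cite{kp} cannot be reduced merely
by forbidding power corrections.

In summary, at each finite order the renormalons and power corrections of
infrared integrals can be given any exponentially bounded values by an analytic
change of scheme. Setting them to zero makes the $\tau$ lepton width, together
with all integer moments, an analytic function of the coupling at the origin.
Near a given scheme this requires a radius that decreases with the order
according to (\ref{radius}), and it cannot be done for all orders at once.

\begin{thebibliography}{99}
\bibitem{kp} N.V. Krasnikov and A.A. Pivovarov, {\it Infrared modified analysis
for the $\tau$ lepton width}, preprint INR-925/96 (1996).
\bibitem{kp0} N.V. Krasnikov and A.A. Pivovarov, {\it Renormalization schemes
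and renormalons}, hep-ph/9602272.
\bibitem{beneke} M. Beneke, Phys. Rept. 317 (1999) 1, hep-ph/9807443.
\bibitem{gr1} G. Grunberg, Phys. Lett. B372 (1996) 121, hep-ph/9512203;
{\it Fixed points and power corrections}, hep-ph/9608375.
\bibitem{du} Yu.L. Dokshitzer and N.G. Uraltsev, Phys. Lett. B380 (1996) 141.
\bibitem{apt} D.V. Shirkov and I.L. Solovtsov, Phys. Rev. Lett. 79 (1997) 1209;
K.A. Milton, I.L. Solovtsov and O.P. Solovtsova, {\it Analytic perturbation
theory and inclusive tau decay}, hep-ph/9706409.
\bibitem{gr2} G. Grunberg, {\it Power corrections and Landau singularity},
hep-ph/9705290, Section 4.
\bibitem{ckv} G. Cveti\v{c}, R. K\"ogerler and C. Valenzuela, arXiv:0912.2466
and arXiv:1006.4199; C. Contreras, G. Cveti\v{c}, R. K\"ogerler, P. Kr\"oger
and O. Orellana, arXiv:1405.5815.
\bibitem{five} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn,
Phys. Rev. Lett. 118 (2017) 082002.
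\bibitem{sibuya} Y. Sibuya, {\it Linear Differential Equations in the Complex
Domain: Problems of Analytic Continuation} (AMS, Providence, 1990).
\bibitem{musk} N.I. Muskhelishvili, {\it Singular Integral Equations}
(Noordhoff, Groningen, 1953), Chapter 2.
\bibitem{bnp} E. Braaten, S. Narison and A. Pich, Nucl. Phys. B373 (1992) 581.
\bibitem{four} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn,
Phys. Rev. Lett. 101 (2008) 012002.
\end{thebibliography}

\end{document}
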